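# Random-field Ising ground states on trees: universality and the crossover to complete graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove results on the critical behavior of the RFIM ground state on the Bethe lattice, for disorder distributions that make the complete graph non-universal. For every even coordination number $z\ge4$ and every bounded, unimodal, positive-definite distribution, continuous transitions have $\delta=3$, and for $z=4$ the transition cannot be first order. For unimodal distributions with a cusp or divergence $|h|^y$ at the origin and large $z$, there is exactly one transition, with $\beta=1/2$. We find the scaling function that carries this behavior into that of the complete graph at magnetization of order $z^{-1/2}$.

---

A basic question about the random-field Ising model (RFIM) is how much of its phase transition depends on the distribution of the fields. The ground state is ordered at weak disorder in three dimensions [1], but not in two [2]. In mean-field theory, Aharony [3] related the order of the transition to the curvature of the distribution at the origin. Duxbury and Meinke [4] found that a cusp $|h|^y$ gives a continuously varying exponent $\beta=1/y$ at zero temperature. Dobrin, Meinke and Duxbury [5] showed that a divergence at the origin removes the mean-field transition altogether. They also argued that Cayley trees have $\beta=1/2$ in both cases, however large the coordination number, provided that the transition is continuous.

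The tree recursion of Ref. [5] passes a two-valued spin from one level to the next. Up to a shift of the applied field it is the hysteresis recursion of Dhar, Shukla and Sethna [6], whose large-$z$ limit was studied in Ref. [7]. The ground state instead requires a recursion for a whole distribution of effective fields. That recursion has been analyzed for bimodal fields [8,9]. For Gaussian fields, Alava et al. [10] solved it numerically and found $\beta=1/2$, and Morone, Parisi and Ricci-Tersenghi [11] studied its linear stability. We know of no earlier derivation of its exponents for the distributions of Ref. [5].

Here we analyze the full ground-state recursion and obtain three results. (I) For even $z$ we determine the sign of the cubic term at the transition, using bifurcation theory in the manner of Carlson et al. [12] for the spin glass. An algebraic identity then excludes first-order transitions for $z=4$, and for concave distributions at any $z\ge4$. (II) For the cusp distribution of Ref. [5] with $y\ge1$, we prove continuity, $\beta=1/2$ and $\delta=3$ for all $z\ge\max(6,2y+2)$. (III) For every cusp or power-law divergence we solve the model at large $z$. The solution contains both $\beta=1/2$ and $\beta=1/y$, and so reconciles the tree with the complete graph.

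The Hamiltonian is
$$\mathcal H=-J\sum_{\langle ij\rangle}S_iS_j-\sum_i(H+h_i)S_i,\tag{1}$$
with $J>0$ and independent fields $h_i$. Throughout, their density $\rho$ is even and nonincreasing for $h>0$, and $F(h)=\int_0^h\rho$. The distributions of Ref. [5], on $|h|\le\delta h$, are
$$\rho_1=\frac{1+y}{2y\,\delta h}\Big[1-\Big|\frac h{\delta h}\Big|^y\Big]\ \ (y>0),\qquad \rho_2=\frac{1+y}{2\,\delta h}\Big|\frac h{\delta h}\Big|^y,\tag{2}$$
where for $\rho_2$ we take $-1<y<0$. Both belong to the class
$$\rho(h)=\rho_0-\frac ay|h|^y\,[1+o(1)]\qquad(h\to0),\tag{3}$$
with $a>0$, $y>-1$, $y\neq0$, and $\rho_0=0$ if $y<0$. This class also contains all densities proportional to $e^{-|h|^y}$.

First we recall the complete graph. Put $\alpha=z-1$ and let the total exchange per spin be $\alpha J$, so that $m=2F(\alpha Jm+H)$. Define
$$\ell=J\sqrt\alpha,\qquad \tau=\frac{\rho_0-1/(2\alpha J)}{a\ell^y}.\tag{4}$$
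For $H=0$ and small $\alpha Jm$, Eq. (3) gives
$$\tau\simeq\frac{(\sqrt\alpha\,m)^y}{y(1+y)}.\tag{5}$$
For $y>0$ this means $\beta=1/y$, and similarly $\delta=1+y$. For $y<0$ there is an ordered solution at every $J$.

Now we turn to the tree, with $z\ge4$. Minimizing the energy of a branch leaves a field $Ju$ on the spin above it. With $\operatorname{clip}(x)=\max(-1,\min(x,1))$, these fields obey
$$u=\operatorname{clip}\big[(h+H)/J+u_1+\dots+u_\alpha\big].\tag{6}$$
The recursion of Ref. [5] has the sign function in place of the clip.

Equation (6) defines a map $T$ on probability laws on $[-1,1]$. Products and powers of measures will denote convolutions, and $X_k$ is a sum of $k$ independent copies of $u$. In terms of the tail $\bar\mu(x)=\mu((x,1])$, for $|x|<1$,
$$\overline{T\mu}(x)=\tfrac12+\int F\big(J(s-x)+H\big)\,\mu^\alpha(ds).\tag{7}$$
The map preserves stochastic order. Plus and minus boundary conditions therefore give a largest and a smallest fixed point, $\mu_+$ and $\mu_-$. The magnetization at the center of a large tree with plus boundary is
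$$m=2\int F(Js+H)\,\mu_+^z(ds).\tag{8}$$
Unless stated otherwise $H=0$, so that $\mu_-$ is the reflection of $\mu_+$.

Functions on $(-1,1)$ are extended by zero. Then $\Delta=\bar\mu_1-\bar\mu_2$ satisfies $\mu_1-\mu_2=-\Delta'$. Put $\rho_J(x)=J\rho(Jx)$. Telescoping in Eq. (7) gives
$$\overline{T\mu_1}-\overline{T\mu_2}=K[\mu_1,\mu_2]\Delta,\tag{9}$$
where $K[\mu_1,\mu_2]$ is convolution with $\rho_J*\sum_{j=0}^{\alpha-1}\mu_1^j\mu_2^{\alpha-1-j}$, restricted to $(-1,1)$. In particular, the even function $D=\bar\mu_+-\bar\mu_-\ge0$ obeys $D=K[\mu_+,\mu_-]D$.

We have $m=0$ exactly when $D=0$. To see this, apply both boundary conditions to the same fields. With probability $D(x)D(-x)$, the field from the central site and $\alpha$ of its branches crosses $x$, while that from the last branch crosses $-x$. The central spin then flips, so $m\ge D(x)^2$.

For results (I) and (II) we take $\rho$ bounded, and hence of bounded variation. Then $m=0$ for $2\alpha J\rho(0)<1$, since $K[\mu_+,\mu_-]$ is a contraction. Also $m>0$ for large $J$, because Eq. (6) implies
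$$1-u\le\tfrac12\sum_{i<j}(1-u_i)(1-u_j)+\min(2,|h|/J),$$
which keeps $\mathbb E(1-u)$ small under iteration from $u=1$.

By Schauder's theorem there is a symmetric fixed point $\nu$. Its support is contained in that of $\nu^\alpha$. For odd $\alpha$ this follows from symmetry, and for even $\alpha$ from the fact that both supports contain $0$. Since $\rho>0$ near the origin, the support is therefore all of $[-1,1]$. Thus $\nu$ has atoms at $\pm1$, and $q_k=\rho_J*\nu^k$ is bounded below on $[-k,k]$.

The operator $K=K[\nu,\nu]$ on $L^2(-1,1)$ is compact and self-adjoint, with strictly positive kernel $\alpha q_{\alpha-1}(x-x')$. Its largest eigenvalue $\lambda$ is simple, and all other eigenvalues are smaller in modulus. The normalized eigenfunction $e$ is even, positive and Lipschitz on $[-1,1]$.

If $\lambda>1$, then $m>0$. Indeed, $\nu-te'$ is a probability law for small $t>0$, and $T$ raises its tail by $t(\lambda-1)e+O(t^2)$. Hence $\mu_+\ne\nu$.

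We call $J_c$ a *continuous transition* if $m(J_c)=0$ and $J_c$ is a limit of couplings with $m>0$. Weak limits of fixed points are fixed points, and convolution with $\rho_J$ turns weak convergence into convergence in total variation. So all fixed points converge to the unique one as $(J,H)\to(J_c,0)$, and in particular $m\to0$. Since $D=K[\mu_+,\mu_-]D$ has nonzero solutions arbitrarily near $J_c$, we have $\lambda=1$ at $J_c$.

**(I)** *Let $\rho$ be bounded and $z\ge4$. Suppose that either*

*(a) $z$ is even and the Fourier transform $\hat\rho$ is nonnegative, or*

*(b) $\rho$ is concave and not constant on $[-zJ,zJ]$.*

*Then at every continuous transition there are constants $A,A'>0$ such that, as $J\to J_c$ and $H\downarrow0$ respectively,*
$$m(J,0)^2=[A+o(1)]\max(\lambda-1,0),\qquad m(J_c,H)\sim A'H^{1/3}.\tag{10}$$
*In case (b), and in case (a) with $z=4$, we have $m>0$ if and only if $\lambda>1$, and every transition between $m=0$ and $m>0$ is continuous.*

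Here $\lambda$ may be computed from any symmetric fixed point. Case (a) includes $e^{-|h|^y}$ for $0<y\le2$, which is the characteristic function of a stable law. It also includes $\rho_1$ for $y\le1$, by Pólya's criterion that even functions convex and decreasing to zero on $h>0$ are positive definite [13].

To prove Eq. (10), take $(J,H)$ near $(J_c,0)$. Let $\nu$ be a symmetric fixed point at $(J,0)$, and put $\Delta=\bar\mu_+-\bar\nu$. Equation (7) becomes
$$\Delta=K\Delta+\sum_{j=2}^\alpha\binom\alpha j(-\partial_x)^{j-1}\big(q_{\alpha-j}*\Delta^{*j}\big)+\eta,\tag{11}$$
where $\eta(x)=\int_0^{H/J}(\rho_J*\mu_+^\alpha)(x-s)\,ds$. In the bounded-variation norm, the $j$th term is $O(\|\Delta\|^j)$ and $\eta=O(|H|)$. In $L^2$ we have $\eta=(H/J)[q_\alpha+o(1)]$.

Since $K$ maps $L^2$ boundedly into functions of bounded variation, $1-K$ has a uniformly bounded inverse on $e^\perp$ in both norms. With $t=\langle e,\Delta\rangle$, projecting Eq. (11) on $e^\perp$ gives
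$$\Delta=te+t^2\phi+O(|t|^3+|H|),\qquad (1-K)\phi=-\tbinom\alpha2v',$$
where $v=q_{\alpha-2}*e*e$ is even and $\phi$ is odd.

Next project on $e$. We use $\langle e,v'\rangle=0$ and $\langle e,(q_{\alpha-2}*e*\phi)'\rangle=-\langle v',\phi\rangle$ to obtain
$$(\lambda-1)t+\frac HJ\langle e,q_\alpha\rangle=gt^3+o(|t|^3+|H|),\tag{12}$$
$$g=2\langle\phi,(1-K)\phi\rangle-\tbinom\alpha3\big(\rho_J*\nu^{z-4}*e^{*4}\big)''(0).\tag{13}$$
We may evaluate $g$ at $J_c$, because $e$ converges uniformly and with bounded variation as $J\to J_c$.

The first term of $g$ is nonnegative, since $\lambda=1$. The second is strictly positive. In case (a) this follows from
$$-\big(\rho_J*\nu^{z-4}*e^{*4}\big)''(0)=\int\frac{dk}{2\pi}\,k^2\hat\rho_J\,\hat\nu^{\,z-4}\,\hat e^{\,4}>0,\tag{14}$$
as $\hat\nu$ and $\hat e$ are real and $z-4$ is even. In case (b), the $C^2$ function $\nu^{z-4}*e^{*4}$ is positive on $(-z,z)$ and zero outside. It is integrated against $-\rho_J''$, which is a nonzero positive measure there.

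Finally, Eq. (8) gives $m=2z\langle e,q_\alpha\rangle t+O(t^2+|H|)$, and $t>0$ whenever $\mu_+\ne\nu$ and $H\ge0$. Equation (10) now follows from Eq. (12).

A local expansion cannot exclude a jump to a distant fixed point. For that we use the identity
$$P(a,b)+P(c,c)-P(a,c)-P(b,c)=(a-c)(b-c)\,Q(a,b,c),\tag{15}$$
for commuting variables $a,b,c$, where
$$P(a,b)=\sum_{i+j=\alpha-1}a^ib^j,\qquad Q(a,b,c)=\sum_{i+j+k=\alpha-3}(k+1)\,a^ib^jc^k.$$
It follows by taking two divided differences of $P$.

Suppose that $\lambda\le1$ but $m>0$, and let $\Delta=\bar\mu_+-\bar\nu$. By Eq. (9), $K[\mu_+,\nu]\Delta=\Delta$. The kernel of this operator is at least $q_{\alpha-1}$, so $\Delta>0$ on $(-1,1)$. Its adjoint is $K[\mu_-,\nu]$. Both operators therefore have quadratic form $\langle\Delta,\Delta\rangle$ on $\Delta$.

The operator $K[\mu_+,\mu_-]$ is self-adjoint, and its kernel is nonnegative. The kernel is positive near the diagonal: for $z=4$ it contains $\rho_J*\mu_+\mu_-$, and in case (b) we have $\rho_J>0$ on $(-z,z)$. Hence $D>0$ on $(-1,1)$, and Schur's test gives $\|K[\mu_+,\mu_-]\|=1$. Combining these facts with $K\le1$,
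$$\big\langle\Delta,\big(K[\mu_+,\mu_-]+K-K[\mu_+,\nu]-K[\mu_-,\nu]\big)\Delta\big\rangle\le0.\tag{16}$$

Let $C_\Delta$ be the autocorrelation of $\Delta$, so that $(\mu_+-\nu)(\mu_--\nu)=-C_\Delta''$. By Eq. (15), the left side of Eq. (16) equals
$$-\big(\rho_J*Q(\mu_+,\mu_-,\nu)*C_\Delta*C_\Delta\big)''(0).\tag{17}$$
For $z=4$ we have $Q=1$, and this is $\int k^2\hat\rho_J|\hat\Delta|^4dk/2\pi$, which is positive in case (a). In case (b) it is positive by the argument below Eq. (14). This contradicts Eq. (16), so $\lambda\le1$ implies $m=0$.

The existence of a symmetric fixed point with $\lambda\le1$ is preserved under limits in $J$. The disordered set is therefore closed, and its boundary points are continuous transitions. This proves (I).

Equation (10) gives $\beta=1/2$ with $\lambda-1$ as the distance from criticality. To express it in terms of the disorder, we must show that $\lambda$ crosses $1$ at a nonzero rate.

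**(II)** *For $\rho_1$ with $y\ge1$ and $z\ge\max(6,2y+2)$, there is a $\delta h_c>zJ$ such that $m=0$ for $\delta h\ge\delta h_c$ and $m>0$ for $zJ\le\delta h<\delta h_c$. At this transition $m\sim A(\delta h_c-\delta h)^{1/2}$ for some $A>0$, and $\delta=3$.*

Put $\sigma=\delta h/J$. Case (b) applies for $\sigma\ge z$. At $\sigma=z$, a constant trial function gives
$$\lambda\ge(1-1/z)(1+1/y)\big(1-\mathbb E|Y/z|^y\big).$$
Here $Y$ is $X_{\alpha-1}$ plus two independent uniform variables on $[-1,1]$, so $|Y|\le z$ and $\mathbb EY^2\le z-4/3$.

For $y\ge2$ the bound exceeds $(1-2/z)(1+1/y)\ge1$. For $1\le y\le2$, Jensen's inequality and convexity in $y$ give $\mathbb E|Y/z|^y\le0.37(2-y)+0.13(y-1)$. Hence
$$\lambda\ge\tfrac56\,(0.63+0.24y+0.39/y)>1.$$
So the system is ordered at $\sigma=z$, and a continuous transition occurs at some $\sigma>z$.

At any such transition, the implicit function theorem on odd functions shows that $\nu$ and $\lambda$ depend smoothly on $J$. Let a dot denote $J\partial_J$ at fixed $\delta h$, and put $\psi=\dot{\bar\nu}$. Then
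$$\dot\lambda=\alpha\big(\dot\rho_J*\nu^{\alpha-1}*e*e\big)(0)+\alpha(\alpha-1)\langle v',\psi\rangle,\qquad(1-K)\psi=\zeta,\tag{18}$$
where $\zeta$ is odd and $\zeta'=-\dot\rho_J*\nu^\alpha$.

On $[-z,z]$, $\dot\rho_J$ is a positive multiple of $1-(1+y)|x/\sigma|^y$. Any $Y$ with $|Y|\le z$ and $\mathbb EY^2\le z$ satisfies
$$\mathbb E|Y/z|^y\le\max(z^{-y/2},z^{-1})<1/(1+y),$$
so $\mathbb E\dot\rho_J(Y)>0$. Thus the first term of $\dot\lambda$ is positive, and $\zeta\le0$ on $(0,1)$.

The function $q_{\alpha-1}$ is even and concave on $[-2,2]$, so $q_{\alpha-1}(x-x')\ge q_{\alpha-1}(x+x')$ for $x,x'\in(0,1)$. Hence $K$ preserves the sign on $(0,1)$ of odd functions, and $\psi=\sum_nK^n\zeta\le0$ there. Concavity also gives $v'\le0$ on $(0,1)$. Therefore $\dot\lambda>0$ at every transition with $\sigma>z$. By (I), all such transitions are crossed in the same direction, so there is only one. Equation (10) completes the proof of (II).

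Now we consider large $z$, of either parity, and the whole class (3), including unbounded $\rho$. Let $Z$ be a standard Gaussian variable and $c_y=\mathbb E|Z|^y$. Define
$$\Gamma(\xi)=\frac{\mathbb E\big[(\xi+Z)|\xi+Z|^y\big]}{y(1+y)},\qquad G(\xi)=\frac{\Gamma(\xi)}\xi=\frac{c_y}y\,{}_1F_1\Big(-\frac y2;\frac32;-\frac{\xi^2}2\Big).\tag{19}$$
For complex $\xi$, such expectations mean integrals against $e^{-(w-\xi)^2/2}dw/\sqrt{2\pi}$. Integration by parts gives, for $\xi>0$,
$$\Gamma''(\xi)=\int_0^\infty w^{y-1}\big[e^{-(w-\xi)^2/2}-e^{-(w+\xi)^2/2}\big]\frac{dw}{\sqrt{2\pi}}>0.$$
Also $G=c_y(1/y+\xi^2/6+\cdots)$. Hence $dG/d(\xi^2)>0$ for all real $\xi$. At large $\xi$ we have $G\sim\xi^y/[y(1+y)]$, so $G(\infty)$ is $\infty$ for $y>0$ and $0$ for $y<0$.

We parametrize $J$ by $\tau$ on the branch where $\tau$ increases with $J$. This is all $J$ for $y<0$, and $2\alpha J\rho_0<1+1/y$ for $y>0$.

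**(III)** *Let $\rho$ satisfy Eq. (3). For all $z\ge z_0(\rho)$ there is a $J_c$ such that $m=0$ for $J\le J_c$ and $m>0$ for all $J>J_c$. As $z\to\infty$, the critical value $\tau_c$ tends to $c_y/y$. For any fixed $\tau_2<G(\infty)$,*
$$G(\sqrt\alpha\,m)-G(0)=[1+o(1)]\,(\tau-\tau_c),\tag{20}$$
*uniformly for $\tau_c<\tau\le\tau_2$. In particular, for each $z\ge z_0(\rho)$ the ratio $m/(J-J_c)^{1/2}$ stays between two positive constants as $J\downarrow J_c$.*

The error in Eq. (20) is relative, so the formula remains valid arbitrarily close to the transition. To obtain this precision we continue the fixed-point equation to complex magnetization.

Fix a window $\tau_1\le\tau\le\tau_2$, with $\tau_1$ sufficiently negative and $\tau_2$ sufficiently close to $G(\infty)$. Put $\epsilon=2a\alpha J\ell^y$, so that $2\alpha J\rho_0=1+\epsilon\tau$. In the window, $\ell\to0$ as $z\to\infty$. Moreover $\epsilon\to0$ for $y>0$, and $\epsilon=-1/\tau$ for $y<0$. In both cases $J\partial_J\tau=1/\epsilon-y\tau$ is bounded below by a positive constant.

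Define $r_\ell(w)=[\rho_0-\rho(\ell w)]/(a\ell^y)$ and $R_\ell(w)=\int_0^wr_\ell$. Then
$$F(Jx)=\rho_0Jx-\frac\epsilon{2\sqrt\alpha}R_\ell\Big(\frac x{\sqrt\alpha}\Big).\tag{21}$$
We have $|r_\ell(w)|\le C|w|^y$ for all $w$ and $\ell$. As $\ell\to0$, $r_\ell\to|w|^y/y$ locally uniformly away from the origin. If $\mu$ has mean $\xi/\sqrt\alpha$, integrating Eq. (7) over $x$ gives
$$\sqrt\alpha\,\operatorname{mean}(T\mu)=2\sqrt\alpha\,\mathbb EF(\ell Y)=(1+\epsilon\tau)\xi-\epsilon\,\mathbb ER_\ell(Y).\tag{22}$$
Here $Y=(X_\alpha+U)/\sqrt\alpha$, with $U$ uniform on $[-1,1]$. The variable $Y$ has mean $\xi$, variance at most $2$, and uniformly bounded central moments by Hoeffding's inequality.

We will use a concentration bound. If each of at least $\alpha-1$ independent variables has atoms of mass at least $1/4$ at both $\pm1$, their sum lies in a given unit interval with probability at most $C_0/\sqrt\alpha$. Indeed, each variable is a fair $\pm1$ coin with probability $1/2$, and we may condition on the number of coins.

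We begin by locating $\mu_+$ and treating couplings outside the window. Let $\xi/\sqrt\alpha\ge0$ be the mean of $\mu_+$.

For $y>0$ and $J$ in the window, $|\ell Y|\le zJ$ is bounded. On this range $R_\ell(w)\ge cw^{1+y}$ for $w\ge0$. Equation (22) gives $\tau\xi\ge c\xi^{1+y}-C$, so $\xi$ is bounded. For $y<0$ it gives $\xi\le C\epsilon(\xi+2)^{1+y}$, so $\xi$ is bounded both in and below the window.

The mass of $\mu_+$ in $(-1,1)$ is at most $2F(J)\to0$, so both atoms exceed $1/4$. Let $W$ be a convolution of $\alpha-1$ or $\alpha$ factors $\mu_\pm$. We use the concentration bound for $|h|<\ell$, and $\rho(h)\le F(\ell)/\ell$ otherwise, to get
$$\alpha\sup_x\int_{x-1}^{x+1}\rho_J*W\le C\sqrt\alpha\,F(\ell)\le C(\alpha J\rho_0+\epsilon).\tag{23}$$
Hence the mass of $\mu_+$ in $(-1,1)$ is $O(1/\alpha)$.

Below the window, $K[\mu_+,\mu_-]$ has norm less than $1$, so $m=0$. For $y<0$ this follows from Eq. (23), since $\epsilon\le1/|\tau_1|$. For $y>0$ the norm is at most $2\alpha J\rho_0<1$.

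Above the window, we show that any law with $\xi=10$ is mapped to one with $\xi\ge10$. By monotonicity the set $\xi\ge10$ is then invariant, and $m>0$. Concavity of $F$ on $h>0$ gives
$$F(\ell Y)\ge F(5\ell)\big[1_{Y\ge5}-1_{Y<0}(1+|Y|/5)\big].$$
Chebyshev's inequality then yields $2\mathbb EF(\ell Y)\ge F(5\ell)$. It therefore suffices that $\sqrt\alpha F(5\ell)\ge10$, a condition that persists as $J$ increases.

By Eq. (21), this condition holds at the top of the window if $y<0$, and at $\alpha J\rho_0=3$ if $y>0$. For $y>0$, the couplings between the window and $\alpha J\rho_0=3$ have $\tau\ge\tau_2$. For these, Eq. (22) suffices directly, since $\mathbb ER_\ell(Y)\le C$ and $\tau_2$ is large.

It remains to solve the problem inside the window. For complex $|\xi|\le\Xi$, let $B_\xi$ have masses $(1\pm\xi/\sqrt\alpha)/2$ at $\pm1$. Call the complex measure $\mu=B_\xi-\Delta'$ *admissible* if $\Delta$ is supported in $[-1,1]$, $\int\Delta=0$, and $\Delta'$ has total variation at most $L/\alpha$. Its mean is $\xi/\sqrt\alpha$. We choose $\Xi$ and then $L$ large enough that $\mu_+$ is admissible with $\xi\le\Xi/2$, and that $G(\Xi/2)>\tau_2$.

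Let $W$ now be a convolution of $\alpha-1$, $\alpha$ or $\alpha+1$ admissible measures with a common $\xi$. For each factor, the positive measure $e^{\pm u/\sqrt\alpha}|\mu|(du)$ has mass $1+O(1/\alpha)$ and atoms close to $1/2$ at $\pm1$. The concentration bound gives
$$|W|([s,s+1])\le C\alpha^{-1/2}e^{-|s|/\sqrt\alpha}.\tag{24}$$
Each factor also satisfies $\int e^{iku/\sqrt\alpha}\mu(du)=1+(i\xi k-k^2/2)/\alpha+O(\alpha^{-3/2})$. So $W$, rescaled by $\sqrt\alpha$, converges weakly to the Gaussian centered at $\xi$.

Suppose that $|f_\ell(w)|\le C|w|^p$ with $p>-1$, and that $f_\ell$ converges locally uniformly away from $0$ to a function $f$ continuous there. Then
$$\int_{-2}^2\Big|\int f_\ell\Big(\frac{s-x}{\sqrt\alpha}\Big)W(ds)-\mathbb Ef(\xi+Z)\Big|\,dx\to0,\tag{25}$$
uniformly in $\xi$, $J$ and the factors of $W$. Indeed, by Eq. (24) and Fubini's theorem, very small and very large arguments contribute at most the corresponding part of $C\int|w|^pe^{-|w|}dw$. Weak convergence handles the rest. For $p>0$ the convergence also holds at $x=0$, without the integral. Taking $f_\ell=r_\ell$ gives
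$$\alpha\rho_J*W=\alpha J\rho_0-\tfrac\epsilon2\Gamma'(\xi)+o(\epsilon)\quad\text{in }L^1(-2,2).\tag{26}$$

Let $\Pi$ subtract from a function its average over $(-1,1)$. At fixed $\xi$, consider the map $\Delta\mapsto\Pi\overline{T\mu}$. Its image has derivative $-\rho_J*\mu^\alpha$ on $(-1,1)$, and the total variation of a mean-zero function, extended by zero, is at most three times its interior variation. The leading term of Eq. (26) does not depend on $L$. The map therefore preserves admissibility when $L$ and then $\alpha$ are large.

By Eqs. (9) and (26), differences are propagated by a kernel that is constant up to $o(\epsilon)$. The constant annihilates functions of mean zero, so the map contracts $L^1$ distances by a factor $o(\epsilon)$. The admissible set is closed in $L^1$, so there is a unique fixed point $\Delta(\xi,J)$.

This fixed point is holomorphic in $\xi$, being a uniform limit of polynomial iterates. The corresponding measure $\mu$ is reflected under $\xi\to-\xi$. For real $\xi$ it is a probability law, because real functions $\Delta$ that are nonincreasing on $(-1,1)$ form a closed invariant subset.

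Let $\Gamma_\alpha(\xi,J)$ be $\mathbb ER_\ell(Y)$ evaluated on this measure. It is odd and holomorphic in $\xi$, and it tends uniformly to $\Gamma$ by Eq. (25). By Eq. (22), the admissible fixed points of $T$ are exactly the solutions of
$$\Gamma_\alpha(\xi,J)=\tau\xi.\tag{27}$$
The function $G_\alpha=\Gamma_\alpha/\xi$ is holomorphic in $\xi^2$. Cauchy's estimates show that $dG_\alpha/d(\xi^2)\to dG/d(\xi^2)>0$ uniformly on $[0,\Xi/2]$.

Equation (27) therefore has a root in $(0,\Xi/2]$ exactly when $\tau>G_\alpha(0,J)$. This root is unique and corresponds to $\mu_+$. It satisfies
$$G(\xi)-G(0)=[1+o(1)]\,[\tau-G_\alpha(0,J)].\tag{28}$$

By Eqs. (21) and (25), $2\sqrt\alpha\int F(Js)\mu^z(ds)$ differs from the expression (22) by a function that is $o(1)$ on $|\xi|\le\Xi$. This function is odd and holomorphic, so it is $o(1)|\xi|$ by Schwarz's lemma. Hence $\sqrt\alpha\,m=[1+o(1)]\xi$.

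Finally we control the dependence of $\Gamma_\alpha$ on $J$, which enters both through $R_\ell$ and through $\Delta$. Since $J\partial_JR_\ell=wr_\ell-(1+y)R_\ell\to0$, Eq. (25) shows that the first contribution is $o(1)$ per unit change of $\ln J$.

For the second, apply $J\partial_J$ to $\Pi\overline{T\mu}$ at fixed $\mu$. The linear term of Eq. (21) gives $-\rho_0Jx=O(1/\alpha)$. The other term gives $o(\alpha^{-1/2})$ in $L^1$, by Eq. (25) with $f_\ell=wr_\ell$. By contraction, $\Delta(\xi,J)$ moves by $o(\alpha^{-1/2})$ in $L^1$ per unit change of $\ln J$. Equations (9), (22) and (26) show that moving $\Delta$ changes $\mathbb ER_\ell(Y)$ by $o(\sqrt\alpha)$ times the $L^1$ distance. The second contribution is thus also $o(1)$.

By Cauchy's estimate, $G_\alpha(0,J)$ has Lipschitz constant $o(1)$ in $\ln J$, and hence in $\tau$. So $\tau-G_\alpha(0,J)$ has a single zero $\tau_c$ in the window, and it equals $[1+o(1)](\tau-\tau_c)$. Also $\tau_c\to G(0)=c_y/y$. Substituting into Eq. (28) proves (III).

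The two limits of Eq. (20) are the two behaviors contrasted in Ref. [5]. For $\sqrt\alpha\,m\ll1$,
$$m\simeq\Big[\frac{6(\tau-\tau_c)}{c_y\,\alpha}\Big]^{1/2},\tag{29}$$
while for $\sqrt\alpha\,m\gg1$ we recover the complete-graph law (5). For $y>0$, the region with $\beta=1/2$ has relative width of order $z^{-y/2}$ in $J$. The limits $z\to\infty$ and $J\to J_c$ therefore do not commute. The reason is that the neighbors of a spin add a nearly Gaussian field of width $J\sqrt\alpha$, which rounds the singularity of $\rho$.

The limit $\tau_c\to c_y/y$ also fixes the critical disorder. For $\rho_1$,
$$\frac{\delta h_c}{\alpha J}=\frac{1+y}y\Big[1-\big(c_y+o(1)\big)\Big(\frac y{(1+y)\sqrt\alpha}\Big)^y\Big].\tag{30}$$
For $\rho_2$,
$$\frac{\delta h_c}J\sim\big[(1+y)c_y\big]^{1/(1+y)}\,\alpha^{(2+y)/(2+2y)}.\tag{31}$$
The last exponent exceeds $1$. The transition thus moves to infinite $\delta h/\alpha J$, which is why it is absent on the complete graph.

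In summary, the RFIM ground state on a tree of large coordination number has a single continuous transition with $\beta=1/2$, for every cusp or power-law divergence of a symmetric unimodal distribution. Non-universality survives in the critical disorder and in the crossover function (19). At fixed even $z\ge4$, bounded unimodal positive-definite distributions admit no tricritical point, and for $z=4$ no first-order transition. Some cases remain open. Our bound $z_0(\rho)$ is not explicit. Below it, for $0<y<1$, we have not treated odd $z$, excluded a jump for even $z\ge6$, or shown that $\lambda$ crosses $1$ at a nonzero rate. It would also be interesting to know whether Eq. (20) holds on hypercubic lattices of high dimension.
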